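\documentclass{amsart}
\usepackage{latexsym, amssymb, amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\def\ra{\rightarrow}
\def\vol{\mathrm{vol}}
\def\covol{\mathrm{covol}}
\def\Isom{\mathrm{Isom}}
\def\Aut{\mathrm{Aut}}

\begin{document}
\title{A Hurwitz theorem for graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Farb--Weinberger conjecture on isometries of universal covers for graph manifolds of every dimension $\geq 3$. If the fundamental group has no normal abelian subgroups, then its index in the isometry group of the universal cover is bounded independently of the metric. When the fibres are tori with finite monodromy, the bound on finite covers is linear in the degree. In particular, homotopy equivalent finite covers have the same degree.
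\end{abstract}
\maketitle

\section{Introduction}
This paper is about how much symmetry a closed aspherical manifold $M$ can acquire from a choice of Riemannian metric $g$. We measure symmetry by the index
\begin{equation*}
s(M,g):=[\Isom(\widetilde M,\widetilde g):\pi_1M].
\end{equation*}
Suppose that $M$ is smoothly irreducible and that $\pi_1M$ has no non-trivial normal abelian subgroup. Farb and Weinberger showed that $s(M,g)$ is then finite unless $g$ is locally symmetric. They conjectured that it has a bound depending only on $\pi_1M$ (Conjecture 1.6 in \cite{fw}).

For manifolds that carry a locally symmetric metric the conjecture holds because of volume, which is a topological invariant, is multiplicative in covers, and is bounded below on orbifolds. Graph manifolds are a natural place to look for a failure. Their pieces may admit torus actions, so each piece by itself may have arbitrarily large finite symmetry groups. When every piece has a fibre of positive dimension, the Euler characteristic and the simplicial volume vanish and there is no evident volume to use. We prove the conjecture for these manifolds, and for a large class of them we find a substitute for volume.

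A {\it piece} is a compact $n$-manifold that fibres over a compact manifold $B$ with non-empty boundary, subject to two conditions. The interior of $B$ has a complete, finite volume, negatively curved locally symmetric metric. The fibre is a closed aspherical manifold, possibly a point, with virtually polycyclic fundamental group. A {\it graph manifold} is a closed connected manifold of dimension $n\geq 3$ obtained from finitely many pieces by gluing their boundary components in pairs. The bases may have different dimensions. As usual, we do not allow a gluing between pieces over surfaces that makes the two fibre groups commensurable. (On fundamental groups, such a gluing only enlarges the base surface.)

\begin{thm}
\label{fwthm}
Let $M$ be a closed smooth manifold with a finite cover homotopy equivalent to a graph manifold. Suppose that $\pi_1M$ has no non-trivial normal abelian subgroup. There is a constant $C$, depending only on $\pi_1M$, such that $s(M,g)\leq C$ for every Riemannian metric $g$. Moreover, every injective endomorphism of $\pi_1M$ is onto.
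\end{thm}

We call a graph manifold {\it toral} if its fibres are tori (of any dimensions) and the fundamental group of each base acts on that of the fibre through a finite group. This covers the closed high dimensional graph manifolds of \cite{fls}, whose pieces are products of cusped hyperbolic manifolds with tori. Every non-geometric closed aspherical $3$-manifold is finitely covered by a toral graph manifold. Our main result is that for such manifolds a single constant controls all finite covers.

\begin{thm}
\label{linear}
In Theorem \ref{fwthm}, suppose that the graph manifold is toral. There is a constant $V$, depending only on $\pi_1M$, such that for every finite cover $M'\ra M$ and every Riemannian metric $g$ on $M'$,
\begin{equation*}
s(M',g)\leq V\cdot\deg(M'\ra M).
\end{equation*}
\end{thm}

This is the form of the Hurwitz bound for surfaces, and of the bound $\vol/\varepsilon$ for locally symmetric spaces in \cite{avramidi}. The proof yields an invariant that behaves like a volume.

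\begin{cor}
\label{volume}
The manifolds of Theorem \ref{linear} have a homotopy invariant $\mathcal V(M)\in[1,\infty)$ that is multiplicative under finite covers and satisfies $s(M,g)\leq\mathcal V(M)$ for every $g$. In particular, two finite covers of $M$ with isomorphic fundamental groups have the same degree.
\end{cor}

The hypothesis on normal subgroups is needed, as one sees by taking the product with a circle. We do not settle the Farb--Weinberger conjecture for general aspherical manifolds, and we do not know whether Theorem \ref{linear} holds when the monodromy is infinite.

\subsection*{Related work}
The conjecture was proved for closed locally symmetric spaces in \cite{fw}, and its finite volume version for locally symmetric spaces is due to Avramidi \cite{avramidi}. Nguyen Phan \cite{tam} proved it for piecewise locally symmetric manifolds. Her result covers our Theorem \ref{fwthm} in the basic case where there are no fibres, and we follow her strategy of applying rigidity one piece at a time. Van Limbeek \cite{vl} proved the conjecture for all $M$ with a constant that also depends on bounds for the Ricci curvature, diameter and injectivity radius of $g$.

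In dimension $3$, Kojima \cite{kojima} bounded the orders of finite groups acting on $M$ itself. The statement about degrees in Corollary \ref{volume} answers a question of Thurston, and in dimension $3$ it is due to Wang--Wu \cite{ww} and Yu--Wang \cite{yw}. To our knowledge, the linear bound of Theorem \ref{linear} is new for graph manifolds with Seifert pieces even in that dimension. Frigerio, Lafont and Sisto \cite{fls} proved the co-Hopf property for their manifolds under a transversality assumption on the fibres. For hyperbolic groups, the statement about degrees is due to Lazarovich \cite{laz}. The distortion of a commensuration of a hyperbolic group is averaged over a finite cover in \cite{lkm}. We also average over a finite cover, but a different quantity and by a different method.

\section{Commensurations and the Bass--Serre tree}
Until the last section, $\Gamma$ is the fundamental group of an $n$-dimensional graph manifold and has no non-trivial normal abelian subgroup. We write VPC for `virtually polycyclic', $h$ for Hirsch length, and $A\approx A'$ when two subgroups are commensurable. An {\it orbifold group} is a discrete group acting smoothly, effectively and properly on a contractible $n$-manifold. The results above will follow from

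\begin{thm}
\label{algebraic}
There is a constant $C$, depending only on $\Gamma$, with the following property. Let $\Lambda$ be an orbifold group, and let $\Gamma'$ be a common finite index subgroup of $\Gamma$ and $\Lambda$.
\begin{enumerate}
\item[(a)] If $\Gamma'=\Gamma$, then $[\Lambda:\Gamma]\leq C$.
\item[(b)] If the graph manifold is toral, then $[\Lambda:\Gamma']\leq C[\Gamma:\Gamma']$.
\end{enumerate}
\end{thm}

Constants called $C$ may change from line to line. They never depend on $\Lambda$ or $\Gamma'$.

The group $\Gamma$ is torsionfree and acts on the Bass--Serre tree $T$ of the decomposition into pieces. The stabilizer of a vertex $v$ is an extension
\begin{equation*}
1\ra F_v\ra G_v\ra\Delta_v\ra 1,
\end{equation*}
where $\Delta_v$ is a torsionfree lattice in the isometry group of a rank one symmetric space $Y_v$ of dimension $m_v$, and $h(F_v)=n-m_v$. If $m_v=2$, we call $v$ a {\it surface vertex}. We will use the following standard facts.
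\begin{enumerate}
\item The edges $e$ at $v$ correspond to the parabolic fixed points of $\Delta_v$. The edge group $G_e$ is the preimage of the cusp group $\Delta_{v,e}$. It is VPC and $h(G_e)=n-1$.
\item Each non-trivial VPC subgroup of $\Delta_v$ lies in a unique maximal one, which is a cusp group or is infinite cyclic. It is virtually nilpotent and has Hirsch length $\leq m_v-1$.
\item Consequently, $G_e\cap G_{e'}=F_v$ for distinct edges at $v$. If $G<G_v$ has finite index, then $F_v\cap G$ is its largest normal VPC subgroup.
\end{enumerate}
By our convention, adjacent surface vertices never have commensurable fibre groups.

A {\it walk} is a sequence of vertices $v_0,\dots,v_k$ in which $v_{j-1}$ and $v_j$ are joined by an edge $e_j$. It may backtrack.

\begin{lem}
\label{walk}
Each vertex is the start of a walk with $F_{v_0}\cap\dots\cap F_{v_k}=1$.
\end{lem}
\begin{proof}
For a finite subtree $S$ containing $v_0$, let $R_S=\bigcap_{v\in S}F_v$. Suppose that $x\in F_{v_0}$ has a positive power in $R_S$. If $x\in F_v$ and $w\in S$ is adjacent to $v$, then $x\in G_w$, and so $x\in F_w$ because $\Delta_w$ is torsionfree. By induction, $x\in R_S$.

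Choose $S$ with $h(R_S)$ minimal. For $S'\supset S$ the group $R_{S'}$ has finite index in $R_S$, so it equals $R_S$ by the first paragraph. Thus $R_S$ is the intersection of all the $F_v$, and it is normal in $\Gamma$. A non-trivial torsionfree VPC group has a non-trivial characteristic abelian subgroup, so $R_S=1$. Take a walk that visits every vertex of $S$.
\end{proof}

The next proposition says that the decomposition is canonical. Much more general results of this kind are known (\cite{kl}, \cite{ss}, \cite{fls}), but the case we need has a short proof. If $\phi:\Gamma_1\ra\Gamma_2$ is an isomorphism of finite index subgroups of $\Gamma$, we write $\phi(A)$ for $\phi(A\cap\Gamma_1)$.

\begin{prp}
\label{canonical}
For every such $\phi$ there is a unique automorphism $v\mapsto v'$ of $T$ with $\phi(G_v)\approx G_{v'}$.
\end{prp}
\begin{proof}
Call a VPC subgroup of Hirsch length $n-1$ a {\it wall}. Every wall fixes a vertex. Indeed, otherwise it acts cocompactly on a line in $T$. The kernel of that action has Hirsch length $n-2$ and lies in $F_v$ for each $v$ on the line. This gives adjacent surface vertices with commensurable fibre groups, which is excluded.

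Next, we claim that the groups $F_v$ at surface vertices are, up to commensurability, exactly the intersections of two walls that have Hirsch length $n-2$. One direction is (3). For the other, let $A,A'$ be walls with $h(A\cap A')=n-2$. It is enough to show that $A\cap A'$ lies in some $F_u$, since then $u$ is a surface vertex and $A\cap A'\approx F_u$. Choose vertices $v,w$, fixed by $A,A'$ respectively, as close together as possible.
\begin{itemize}
\item If their distance is $\geq2$, then $A\cap A'<F_u$ for any $u$ between them.
\item If they are joined by an edge $e$, then $A$ does not fix $e$. By (2), its image in $\Delta_v$ meets $\Delta_{v,e}$ trivially. So $A\cap A'<A\cap G_e<F_v$.
\item If $v=w$, the images of $A$ and $A'$ in $\Delta_v$ meet trivially. Otherwise, by (2), $A$ and $A'$ would lie in one VPC group of Hirsch length $\leq n-1$ and be commensurable. So $A\cap A'<F_v$.
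\end{itemize}

If $v$ is a surface vertex, then $G_v$ is the commensurator of $F_v$ in $\Gamma$. For if $\gamma v\neq v$ and $F_{\gamma v}\approx F_v$, then $F_v\cap F_{\gamma v}$ lies in the fibre group of every vertex on the path from $v$ to $\gamma v$, and the first edge of this path violates our convention. Together with the claim, this shows that $\phi(G_v)\approx G_{v'}$ for some $v'$.

Now suppose $m_v\geq 3$. The group $\phi(F_v)$ lies in a wall, so its fixed subtree is non-empty. A finite index subgroup of $\Delta_v$ acts on this subtree via $\phi$, with VPC, hence virtually nilpotent, edge stabilizers. By a theorem of Belegradek \cite{bel}, the fundamental group of a finite volume, pinched negatively curved manifold of dimension $\geq3$ has a fixed point in every such action. So $\phi(G_v)<G_{v'}$ for some $v'$.

The same arguments apply to $\phi^{-1}$. Since $G_v$ is not VPC, no finite index subgroup of it fixes a second vertex. It follows that $\phi(G_v)\approx G_{v'}$ for a unique $v'$, and that $v\mapsto v'$ is a bijection. It preserves adjacency, because distinct vertices $v,w$ are adjacent exactly when $h(G_v\cap G_w)=n-1$.
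\end{proof}

From now on we fix $\Lambda$ and $\Gamma'$ as in Theorem \ref{algebraic}. Applying the proposition to conjugation by elements of $\Lambda$, we get an action of $\Lambda$ on $T$ that extends the action of $\Gamma'$. Let $\Lambda_v$ be the stabilizer of $v$, and let $\Lambda_e$ be the subgroup fixing both ends of $e$. We put $G'_v=G_v\cap\Gamma'$ and $F'_v=F_v\cap\Gamma'$, and we write $\Delta'_v$ for the image of $G'_v$ in $\Delta_v$.

\section{Smith theory}
This is the only place where we use that $\Lambda$ acts on a manifold. The first half of the proof is the fixed point argument of Borel \cite{cr}, which is also the basis of \cite{avramidi}.

\begin{lem}
\label{torsion}
The finite subgroups of $\Lambda_e$ have order at most $C$.
\end{lem}
\begin{proof}
The group $\Lambda_e$ is VPC of Hirsch length $n-1$. Let $E$ be its largest finite normal subgroup. It is centralized by a finite index subgroup $A<G_e\cap\Gamma'$, which we may take to be the fundamental group of a closed orientable aspherical $(n-1)$-manifold.

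Let $x\in E$ have prime order $p$. By Smith's theorem \cite{bredon}, the fixed set of $x$ is a non-empty $\mathbb F_p$-acyclic submanifold. The group $A$ acts on it freely and properly, so the quotient has the $\mathbb F_p$-homology of $A$. The fixed set therefore has dimension $\geq n-1$. As the action is effective, $x$ is a reflection and reverses orientation. Hence $|E|\leq2$.

The group $P=\Lambda_e/E$ has no non-trivial finite normal subgroup, so its Fitting subgroup $L$ is torsionfree. The centralizer of $L$ in $P$ contains the center of $L$ with finite index \cite{segal}. By Schur's theorem its commutator subgroup is finite, hence trivial, so this centralizer lies in $L$. Thus a finite subgroup of $P$ acts faithfully on the torsionfree nilpotent group $L$, and therefore on $H_1(L;\mathbb Q)$. This space has dimension $\leq n-1$, and Minkowski's bound for finite subgroups of $\mathrm{GL}_{n-1}(\mathbb Q)$ finishes the proof.
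\end{proof}

\section{Bases and fibres}
\subsection{Outline of proof of Theorem \ref{algebraic}}
We compare $\Lambda$ with $\Gamma$ one vertex at a time. In the base directions, $\Lambda$ cannot be much larger than $\Gamma$. A fibre direction eventually becomes a cusp direction in the base of some other piece, by Lemma \ref{walk}. This is enough for part (a). For part (b) we do not have a bound on individual cusps. We have one on average, from a horoball packing, and we choose a random walk along which these averages multiply.

\subsection{The base at a vertex}
Let $G''<G'_v$ be a finite index normal subgroup of $\Lambda_v$, and let $\Delta''$ be its image in $\Delta_v$. By (3), conjugation gives a homomorphism $\Lambda_v\ra\Aut(\Delta'')$. Call its kernel $\widehat F_v$ and its image $\widehat\Delta_v$. Since $\Delta''$ has trivial centralizer in $\Delta_v$, we have $\widehat F_v\cap\Gamma'=F'_v$, and $\widehat\Delta_v$ contains $\Delta'_v$ with finite index. In particular, $\widehat F_v$ is the largest normal VPC subgroup of $\Lambda_v$, so it does not depend on $G''$.

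The group $\Lambda_v$ permutes the cusp subgroups of $\Delta''$ in the same way as it permutes the edges at $v$. It follows that $\widehat F_v$ fixes every edge at $v$.

We can regard $\widehat\Delta_v$ as a lattice in $\Isom(Y_v)$ whose parabolic fixed points correspond to the edges at $v$. For $m_v\geq3$ this is Mostow--Prasad rigidity \cite{prasad}, and the embedding agrees with the given one on $\Delta'_v$. For $m_v=2$ it is Nielsen realization for surfaces with cusps \cite{kerckhoff}. The hyperbolic structure may then change, but its area does not. In both cases
\begin{equation}
\label{basevolume}
\vol(Y_v/\Delta'_v)=[\Delta_v:\Delta'_v]\cdot b_v,
\end{equation}
where $b_v$ is the volume of the base of the piece. Covolumes of lattices in $\Isom(Y_v)$ are bounded below, by the Kazhdan--Margulis theorem \cite{raghunathan}. Hence
\begin{equation}
\label{base}
[\widehat\Delta_v:\Delta'_v]\leq C[\Delta_v:\Delta'_v].
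\end{equation}

\subsection{The local index}
Define
\begin{equation*}
\rho(v):=\frac{[\Lambda_v:G'_v]}{[G_v:G'_v]}.
\end{equation*}
This function on the vertices of $T$ is $\Gamma'$-invariant. The index $[\Lambda:\Gamma']$ is the sum of $[\Lambda_v:G'_v]$ over the $\Gamma'$-orbits in any one $\Lambda$-orbit of vertices. It is therefore at most the sum of $\rho(v)[G_v:G'_v]$ over all $\Gamma'$-orbits. If $u$ lies in the $\Gamma$-orbit of $v$, there are exactly $[G_v:G'_v]$ cosets $\Gamma'\gamma$ with $\gamma u\in\Gamma'v$. So, if $U$ is a set of representatives for the finitely many $\Gamma$-orbits of vertices,
\begin{equation}
\label{count}
[\Lambda:\Gamma']\leq\sum_{u\in U}\ \sum_{\gamma\in\Gamma'\backslash\Gamma}\rho(\gamma u).
\end{equation}

Given a walk $v_0,\dots,v_k$, set
\begin{equation*}
R_j=\bigcap_{i\leq j}F_{v_i},\qquad K_j=\bigcap_{i\leq j}\widehat F_{v_i},\qquad D_j=R_j\cap\Gamma'=K_j\cap\Gamma'.
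\end{equation*}
The group $D_j$ has finite index in $R_j$ and in $K_j$. For $j\geq1$, the groups $R_{j-1}$ and $K_{j-1}$ fix the edge $e_j$, so they fix $v_j$. We use a bar for their images in $\Delta_{v_j}$ and $\widehat\Delta_{v_j}$, and we put
\begin{equation*}
r_j:=\frac{[\overline K_{j-1}:\overline D_{j-1}]}{[\overline R_{j-1}:\overline D_{j-1}]}.
\end{equation*}

\begin{lem}
\label{telescope}
If $R_k=1$, then $\rho(v_0)\leq C\,r_1\cdots r_k$.
\end{lem}
\begin{proof}
By (\ref{base}), $\rho(v_0)\leq C[K_0:D_0]/[R_0:D_0]$. The kernel of $K_{j-1}\ra\widehat\Delta_{v_j}$ is $K_j$, so
\begin{equation*}
[K_{j-1}:D_{j-1}]=[\overline K_{j-1}:\overline D_{j-1}]\,[K_j:D_j].
\end{equation*}
The same formula holds with $R$ in place of $K$. Since $D_k=1$, we get $\rho(v_0)\leq Cr_1\cdots r_k|K_k|$. The group $K_k$ is finite and fixes an edge, so Lemma \ref{torsion} bounds its order.
\end{proof}

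\subsection{Proof of Theorem \ref{algebraic}(a)}
For each $u\in U$, fix once and for all a walk from $u$ as in Lemma \ref{walk}. Since $\Gamma'=\Gamma$, we have $D_j=R_j$, and (\ref{base}) gives
\begin{equation*}
r_j\leq C\,[\overline K_{j-1}\cap\Delta_{v_j}:\overline R_{j-1}].
\end{equation*}
The group $\overline K_{j-1}\cap\Delta_{v_j}$ lies in the cusp group $\Delta_{v_j,e_j}$. Let $L$ be a nilpotent normal subgroup of finite index in that cusp group. The elements of $L$ that have a positive power in $\overline R_{j-1}$ form a group $L'$, which contains $\overline R_{j-1}\cap L$ with finite index \cite{segal}. Since $\overline K_{j-1}\cap L<L'$, we get
\begin{equation*}
r_j\leq C\,[\Delta_{v_j,e_j}:L]\,[L':\overline R_{j-1}\cap L].
\end{equation*}
The right side does not depend on $\Lambda$. Now apply Lemma \ref{telescope} and (\ref{count}). \qed

\section{Cusps on average}
In this section the graph manifold is toral. Replacing $\Gamma'$ by its normal core does not change the ratio $[\Lambda:\Gamma']/[\Gamma:\Gamma']$, so we assume that $\Gamma'$ is normal in $\Gamma$.

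\subsection{A horoball packing}
Let $e$ be an edge at $v$, and consider the corresponding point at infinity of $Y_v$. The isometries preserving each horosphere at this point form a compact extension of a simply connected nilpotent group $N$, which acts simply transitively on each of these horospheres. Let $Z$ be the center of $N$. A choice of horosphere gives $Z$ a Euclidean norm, by measuring the lengths of its orbits. Moving the horosphere a distance $t$ away from the cusp multiplies this norm by $e^{at}$ and multiplies horospherical volume by $e^{Qt}$. Here $a$ and $Q$ are positive constants with $a\dim Z\leq Q$.

Let $\widehat\Delta_{v,e}$ be the stabilizer of the cusp in $\widehat\Delta_v$. It meets $N$ and $Z$ in lattices. The finite quotient $\widehat\Delta_{v,e}/(\widehat\Delta_{v,e}\cap N)$ acts faithfully on $N/[N,N]$ and preserves a lattice there. By Minkowski's bound,
\begin{equation}
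\label{holonomy}
[\widehat\Delta_{v,e}:\widehat\Delta_{v,e}\cap N]\leq C.
\end{equation}

Fix $\varepsilon>0$ smaller than the Margulis constants of the spaces $Y_v$. Let $O_{v,e}$ be the horoball on whose boundary the shortest non-trivial element of $\widehat\Delta_v\cap Z$ has norm $\varepsilon$. Every point of this horoball is moved at most $\varepsilon$ by that element. So, by the Margulis lemma, the horoballs belonging to different edges at $v$ are disjoint. They are permuted by $\widehat\Delta_v$. Put $\Delta'_{v,e}=\Delta_{v,e}\cap\Delta'_v$, and define
\begin{equation*}
c(v,e):=\frac{\vol(O_{v,e}/\Delta'_{v,e})}{[\Delta_{v,e}:\Delta'_{v,e}]}.
\end{equation*}
When $m_v=2$, the numerator equals $\varepsilon[\widehat\Delta_{v,e}\cap N:\Delta'_{v,e}]$, so it does not depend on the hyperbolic structure chosen. The function $c$ is $\Gamma'$-invariant.

\begin{lem}
\label{packing}
The average of $c(v,ge)$ over $g\in G_v/G'_v$ is at most $b_v$.
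\end{lem}
\begin{proof}
The group $F_v$ fixes the edges at $v$, so we may average over $\Delta_v/\Delta'_v$ instead. Let $e'$ run over the $\Delta'_v$-orbits in $\Delta_ve$. The orbit of $e'$ is hit by $[\Delta_{v,e'}:\Delta'_{v,e'}]$ cosets, so
\begin{equation*}
\sum_{g\in\Delta_v/\Delta'_v}c(v,ge)=\sum_{e'}\vol(O_{v,e'}/\Delta'_{v,e'})\leq\vol(Y_v/\Delta'_v).
\end{equation*}
Now use (\ref{basevolume}).
\end{proof}

\begin{lem}
\label{onecusp}
For every walk and every $j\geq 1$,
\begin{equation*}
r_j\leq\kappa\,\bigl(1+c(v_j,e_j)\bigr),
\end{equation*}
where $\kappa$ depends only on the $\Gamma$-orbit of the triple $(v_j,e_j,R_{j-1})$.
\end{lem}
\begin{proof}
We drop the indices and write $v,e,R,K,D$ and $c=c(v,e)$. Note that $\overline R<\Delta_{v,e}$ and $\overline K<\widehat\Delta_{v,e}$.

Suppose first that $m_v=2$, so that $\Delta_{v,e}$ is infinite cyclic. If $\overline R=1$, then $\overline K$ is finite and $r_j\leq C$ by (\ref{holonomy}). Otherwise
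\begin{equation*}
r_j\leq\frac{[\widehat\Delta_{v,e}:\overline D]}{[\overline R:\overline D]}
=[\Delta_{v,e}:\overline R]\,\frac{[\widehat\Delta_{v,e}:\Delta'_{v,e}]}{[\Delta_{v,e}:\Delta'_{v,e}]}
\leq C\,[\Delta_{v,e}:\overline R]\,\frac c\varepsilon .
\end{equation*}

Now suppose $m_v\geq3$. Then $\Delta_v$ and $\widehat\Delta_v$ lie in the same group $\Isom(Y_v)$, and $c=\vol(O_{v,e}/\Delta_{v,e})$. The group $R$ lies in the fibre group at the other end of $e$, where the monodromy is finite. So $R$ is centralized by a finite index subgroup of $G_e$. Hence $\overline R\cap N$ commutes with a lattice of $N$ and lies in $Z$. It is a lattice in a subspace $W\subset Z$, of dimension $d$, say.

Every element of $\overline K\cap N$ has a positive power in $W$, so $\overline K\cap N$ is also a lattice in $W$. Give $W$ the norm coming from $\partial O_{v,e}$. By (\ref{holonomy}),
\begin{equation*}
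r_j\leq C\,\frac{[\overline K\cap N:\overline D\cap N]}{[\overline R\cap N:\overline D\cap N]}
=C\,\frac{\covol(\overline R\cap N)}{\covol(\overline K\cap N)}.
\end{equation*}
Non-zero vectors of $\overline K\cap N$ have norm $\geq\varepsilon$, so the denominator is bounded below.

Let $\kappa_0$ be the covolume of $\overline R\cap N$ for the norm coming from the horoball whose quotient by $\Delta_{v,e}$ has volume one. It depends only on the $\Gamma$-orbit of $(v,e,R)$. By the scaling laws, the numerator equals $\kappa_0\,c^{ad/Q}$. This is at most $\kappa_0(1+c)$, since $0\leq ad/Q\leq1$.
\end{proof}

\subsection{Proof of Theorem \ref{algebraic}(b)}
By (\ref{count}), it is enough to bound the average of $\rho(\gamma u)$ over $\gamma\in\Gamma/\Gamma'$, for each $u\in U$. Take the fixed walk $u=v_0,\dots,v_k$ with $R_k=1$. Simply translating this walk would not be enough, because the $k$ cusp volumes along a translate might all be large at once. So we twist it independently at each vertex.

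Let $C_j$ be the centralizer of $F_{v_j}$ in $G_{v_j}$. It has finite index, because the graph manifold is toral. Given $\gamma_k\in\Gamma$ and $g_j\in C_j$ for $1\leq j\leq k$, define
\begin{equation*}
\gamma_{j-1}:=\gamma_jg_j,\qquad v_j^*:=\gamma_jv_j,\qquad e_j^*:=\gamma_{j-1}e_j.
\end{equation*}
Since $g_j$ fixes $v_j$, we also have $v^*_j=\gamma_{j-1}v_j$. So $v_0^*,\dots,v_k^*$ is a walk with edges $e_j^*$.

Let $R_j^*$ be the intersections of fibre groups along this walk. We claim that $R_j^*=\gamma_jR_j\gamma_j^{-1}$. This is clear for $j=0$. If it holds for $j-1$, then
\begin{equation*}
R_j^*=\gamma_{j-1}(R_{j-1}\cap F_{v_j})\gamma_{j-1}^{-1}=\gamma_jg_jR_jg_j^{-1}\gamma_j^{-1}=\gamma_jR_j\gamma_j^{-1},
\end{equation*}
because $g_j$ centralizes $R_j<F_{v_j}$. Thus $R_k^*=1$, and the triple $(v^*_j,e^*_j,R^*_{j-1})$ is the translate of $(v_j,e_j,R_{j-1})$ by $\gamma_{j-1}$. The constants in Lemma \ref{onecusp} are therefore the same for all the twisted walks. With Lemma \ref{telescope}, this gives
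\begin{equation}
\label{product}
\rho(\gamma_0u)\leq C\prod_{j=1}^k\bigl(1+c(\gamma_jv_j,\gamma_jg_je_j)\bigr).
\end{equation}

Both sides depend only on the images of $\gamma_k,g_1,\dots,g_k$ in the finite group $\Gamma/\Gamma'$. Choose these images independently, $\gamma_k$ uniformly in $\Gamma/\Gamma'$ and $g_j$ uniformly in the image of $C_j$. Then $\gamma_0=\gamma_kg_k\cdots g_1$ is uniformly distributed.

The element $\gamma_j$ depends only on $\gamma_k$ and $g_{j+1},\dots,g_k$. If these are held fixed, then $\gamma_jg_j\gamma_j^{-1}$ is uniform in a subgroup of index at most $[G_{v_j}:C_j]$ in $G_{v_j^*}/G'_{v_j^*}$. By Lemma \ref{packing}, the average of the $j$-th factor of (\ref{product}) over $g_j$ is then at most
\begin{equation*}
1+[G_{v_j}:C_j]\,b_{v_j}.
\end{equation*}
The factors with index greater than $j$ do not involve $g_j$. So we can average over $g_1$, then over $g_2$, and so on. We find
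\begin{equation*}
\frac1{[\Gamma:\Gamma']}\sum_{\gamma\in\Gamma/\Gamma'}\rho(\gamma u)\leq C\prod_{j=1}^k\bigl(1+[G_{v_j}:C_j]\,b_{v_j}\bigr),
\end{equation*}
and the right side depends only on $\Gamma$. \qed

\begin{rem}
For a single pair $(v,e)$, the packing only bounds $c(v,e)$ in terms of $[\Delta_v:\Delta'_v]$. Inserting such bounds in (\ref{product}) would give a power of the degree. The independent twisting is what makes the estimate linear. It uses finiteness of the monodromy to keep the groups $R_j$ in place.
\end{rem}

\section{Proofs of Theorems \ref{fwthm} and \ref{linear} and Corollary \ref{volume}}
Let $\pi=\pi_1M$, and let $\Gamma<\pi$ be a finite index subgroup that is the fundamental group of a graph manifold. Then $M$ is aspherical and has the same dimension $n$ as that graph manifold.

\subsection*{Step 1: Finite index subgroups}
No finite index subgroup of $\pi$ has a non-trivial normal abelian subgroup. Otherwise, since $\pi$ is torsionfree, some finite index normal subgroup would have one. Its finitely many conjugates would generate a nilpotent normal subgroup of $\pi$, whose center is normal and abelian. In particular, Theorem \ref{algebraic} applies to $\Gamma$.

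\subsection*{Step 2: The isometry group is discrete}
Let $M'$ be a finite cover of $M$ with a metric $g$, and suppose that $s(M',g)=\infty$. Farb and Weinberger show that when a closed aspherical manifold has $s=\infty$ and its fundamental group has no non-trivial normal abelian subgroup, a finite cover splits as $M_1\times M_2$. Here $M_2$ is a closed locally symmetric space of non-compact type and positive dimension, and $M_1$ may be a point (Proposition 3.1 in \cite{fw}).

The group $\pi_1M_1\times\pi_1M_2$ contains a wall $A$. The projection of $A$ to $\pi_1M_1$ has Hirsch length $\leq\dim M_1$. Its projection to $\pi_1M_2$ is virtually abelian, of rank at most the rank of $M_2$, which is at most $\frac12\dim M_2$. Since $h(A)=n-1$, the manifold $M_2$ is a surface and the first projection has Hirsch length $\dim M_1$. That projection then has finite index, so $\pi_1M_1$ is a non-trivial normal VPC subgroup. This contradicts Step 1.

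Thus $I:=\Isom(\widetilde M,\widetilde g)$ is an orbifold group containing $\pi_1M'$ with finite index.

\subsection*{Step 3: The bounds}
If $M'=M$, then Theorem \ref{algebraic}(a) gives $s(M,g)\leq[I:\Gamma]\leq C$. In the toral case, let $M'$ be arbitrary and put $\Gamma'=\Gamma\cap\pi_1M'$. Theorem \ref{algebraic}(b) gives
\begin{equation*}
s(M',g)=\frac{[I:\Gamma']}{[\pi_1M':\Gamma']}\leq C\,\frac{[\Gamma:\Gamma']}{[\pi_1M':\Gamma']}\leq C\,[\pi:\pi_1M'].
\end{equation*}
This proves Theorem \ref{linear}.

Next, let $\phi$ be an injective endomorphism of $\pi$. Its image has finite index $d$, since the corresponding cover of $M$ has non-zero $\mathbb F_2$-homology in degree $n$. The orbifold group $\pi$ contains $\phi^k(\Gamma)\cong\Gamma$ with index at least $d^k$, for every $k$. By Theorem \ref{algebraic}(a), $d=1$. This completes the proof of Theorem \ref{fwthm}.

\subsection*{Step 4: The volume}
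Define
\begin{equation*}
\mathcal V(M):=\sup\frac{[\Lambda:\pi']}{[\pi:\pi']},
\end{equation*}
where $\Lambda$ runs over orbifold groups and $\pi'$ over common finite index subgroups of $\pi$ and $\Lambda$. This depends only on the isomorphism type of $\pi$. The ratio is unchanged when $\pi'$ is replaced by a finite index subgroup. So the supremum may be taken over subgroups $\pi'$ of any given finite index subgroup of $\pi$. It follows that
\begin{equation*}
\mathcal V(M')=\deg(M'\ra M)\,\mathcal V(M)
\end{equation*}
for every finite cover. By Theorem \ref{algebraic}(b), $\mathcal V(M)$ is finite in the toral case. Taking $\Lambda=\Isom(\widetilde M,\widetilde g)$ shows that $1\leq s(M,g)\leq\mathcal V(M)$. This proves Corollary \ref{volume}.

\end{document}
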